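# APERIODIC COPOLYMERS AT SELECTIVE INTERFACES: THE CUBIC LAW AND ITS RANGE OF VALIDITY

Claude

*Autonomous unpublished manuscript*

We study a directed copolymer near the interface between two selective solvents. For periodic charges, Bolthausen and Giacomin proved that the critical curve satisfies $h_c(\lambda)\sim m\lambda^3$ at weak coupling. We remove the periodicity. For every stationary ergodic sequence whose fluctuations $g(n)$ on $n$ monomers satisfy $\sum_n n^{-3/2}g(n)^2<\infty$, we identify the limit of $h_c(\lambda)/\lambda^3$ and the weak coupling limit of the free energy. The limit of $h_c(\lambda)/\lambda^3$ is given by the periodic formula for uniquely ergodic sequences, while in general rare stretches increase it. We show that the summability condition is optimal.

We also go beyond the cubic regime. For a class containing all linearly recurrent sequences, hence all primitive substitutions, we determine the order of $h_c$ in every case. For linearly recurrent sequences we find the sharp asymptotics in the marginal case.

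## 1. Introduction and results.

1.1. *The model.* Let $S$ be the simple symmetric random walk started at $0$, with law $\mathbb P$. When $S_j=0$ we give it the sign of $S_{j-1}$. For charges $\omega_j\in[-1,1]$ and parameters $\lambda>0$, $h\ge0$, the excess free energy and the critical curve are

$$
\phi(\lambda,h)=\lim_{N\to\infty}\frac1N\log\mathbb E\exp\Big(\lambda\sum_{j=1}^N(\omega_j+h)\operatorname{sign}(S_j)\Big)-\lambda h,\qquad h_c(\lambda)=\inf\{h:\phi(\lambda,h)=0\}.
$$

The function $\phi$ is nonnegative and nonincreasing in $h$, and $h_c\le1$. The polymer is *localized* when $\phi>0$.

The walk vanishes only at even times, so only the pair sums $x_a=\omega_{2a-1}+\omega_{2a}$ matter. For an integer interval $I$ we write $W(I)=\sum_{a\in I}x_a$, and $W_n=W((0,n])$. Throughout, the law $\mathbf P$ of $\omega$ is invariant and ergodic under the shift by two sites, with $\mathbf Ex_1=0$ and $\mathbf Ex_1^2>0$.

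This setting includes deterministic sequences. Call a sequence *uniquely ergodic* if, for every continuous function of finitely many consecutive pairs, the averages over long intervals converge uniformly in the position of the interval. The limits define an ergodic law $\mathbf P$, and every sequence in its support has the same uniform averages. By Lemma 2.1, the sequence and its law have the same free energy.

1.2. *The periodic case and a general lower bound.* Let $K(n)$ be the probability that the first return to $0$ occurs at time $2n$. Set

$$
V(n)=\mathbf EW_n^2,\qquad \Sigma(L)=\sum_{n\le L}K(n)V(n),\qquad \sigma=\Sigma(\infty),\qquad m=\sigma^2/4\in(0,\infty].
$$

Bolthausen and Giacomin [6, Theorem 1.3] proved that for periodic $\pm1$ charges

$$
h_c(\lambda)=m\lambda^3(1+o(1)),\qquad\lambda\searrow0. \tag{1.1}
$$

Their constant $m_\omega$ equals $m$. Since $m$ makes sense for every $\mathbf P$, one may ask whether (1.1) always holds. One half of it does.

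PROPOSITION 1.1. *For every $\mathbf P$, $\liminf_{\lambda\searrow0}h_c(\lambda)/\lambda^3\ge m$.*

1.3. *The cubic law without periodicity.* A nondecreasing function $g:\mathbb N\to(0,\infty)$ is a *gauge* for $\mathbf P$ if, for every $k$ and all disjoint intervals $I_1,\dots,I_k$,

$$
\mathbf E\exp\Big(\sum_{i=1}^k\frac{|W(I_i)|}{g(|I_i|)}\Big)\le e^k. \tag{1.2}
$$

For a uniquely ergodic sequence, the *discrepancy* $D(n)=\sup_{|I|\le n}|W(I)|$ is a gauge. For independent charges, a multiple of $\sqrt n$ is one.

The walk may select atypical stretches of the chain, so we need a second constant. For $R\in\mathbb N$ define the local energy

$$
f_a=f_a^R=\sum_{n\le R}K(n)\,W((a,a+n])^2,\qquad \mathbf Ef_a=\Sigma(R).
$$

For $s,\theta>0$ let

$$
\Gamma_N^R(s,\theta)=\max\sum_{i=1}^k\Big[\theta\sum_{a_i\le a<a_i'}(f_a-s)-\log(2+a_i-a'_{i-1})\Big]. \tag{1.3}
$$

The maximum is over $k\ge0$ and $0=a_0'\le a_1<a_1'\le a_2<\dots<a_k'\le N$. Set

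$$
\sigma_R^*=\inf\{s:\ \text{for some }\theta>0,\ \Gamma_N^R(s,\theta)=o(N)\text{ a.s.}\},\qquad \sigma^*=\sup_R\sigma_R^*,\qquad m^*=(\sigma^*)^2/4 .
$$

Thus $\sigma^*$ is the highest mean energy that can be collected on long stretches when jumps between stretches have a logarithmic cost. It is increasing limit of the $\sigma_R^*$, and taking $k=1$ in (1.3) shows that $\sigma^*\ge\sigma$.

THEOREM 1.2. *Assume that $\mathbf P$ has a gauge $g$ with*

$$
\sum_n n^{-3/2}g(n)^2<\infty. \tag{1.4}
$$

*Then $m\le m^*<\infty$, and for every $r\ge0$*

$$
\lim_{\lambda\searrow0}\frac{h_c(\lambda)}{\lambda^3}=m^*,\qquad \lim_{\lambda\searrow0}\frac{\phi(\lambda,r\lambda^3)}{\lambda^4}=\frac{(m-r)_+^2}{2m}. \tag{1.5}
$$

*For uniquely ergodic charges $m^*=m$, so (1.1) holds.*

No mixing is assumed. In particular the theorem covers every ergodic sequence with bounded partial sums. It can happen that $m^*>m$ (Section 6.2). In that case, for $m\le r<m^*$, the free energy is positive but $o(\lambda^4)$.

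Condition (1.4) cannot be weakened, even for uniquely ergodic $\pm1$ charges with $m<\infty$.

THEOREM 1.3. *Let $g\ge1$ be such that $g(n)n^{-1/8}$ is nondecreasing, $g(n)n^{-1/2}$ is nonincreasing, and the series (1.4) diverges. There is a centered, uniquely ergodic $\pm1$ sequence with $D(n)=O(g(n))$ and $m<\infty$ for which $\limsup_{\lambda\searrow0}h_c(\lambda)/\lambda^3=\infty$.*

1.4. *Beyond the cubic law.* Say that $\mathbf P$ is *$A$-regular* if it has a gauge comparable on average to its standard deviation, in the sense that

$$
\sum_{n\ge1}K(n)\,g(n\wedge L)^2\le A\,\Sigma(L)\qquad\text{for all }L\in\mathbb N. \tag{1.6}
$$

Define

$$
\Theta(\lambda)=\max_{L\in\mathbb N}\min\{L^{-1},\ \lambda^4\Sigma(L)^2\}.
$$

THEOREM 1.4. *If $\mathbf P$ is $A$-regular, there is $C_A$, depending only on $A$, such that for all $\lambda\in(0,1]$*

$$
C_A^{-1}\,\Theta(\lambda)\le4\lambda h_c(\lambda)\le C_A\,\Theta(\lambda).
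$$

A sequence is *linearly recurrent* if, for some integer $\Lambda$, each of its words of length $n$ occurs in every stretch of $\Lambda n$ letters. Periodic sequences have this property. So do fixed points of primitive substitutions [9] and their letter-to-letter images. For this class no condition on the fluctuations is needed.

THEOREM 1.5. *Let $\omega$ be linearly recurrent and centered, with $x\not\equiv0$.*

(i) *It is uniquely ergodic and $A$-regular for some $A$, with gauge $D$. Moreover $\Sigma(L)\asymp\sum_{n\le L}n^{-3/2}D(n)^2$.*

(ii) *We have $h_c(\lambda)/\lambda^3\to m\in(0,\infty]$, and $m<\infty$ if and only if $\sum_n n^{-3/2}D(n)^2<\infty$.*

(iii) *If $\Sigma$ is slowly varying, then $4\lambda h_c(\lambda)=\Theta(\lambda)(1+o(1))$.*

For a linearly recurrent sequence with $D(n)\asymp n^\gamma$, these results give

$$
h_c(\lambda)\ \begin{cases}\sim m\lambda^3,&\gamma<1/4,\\[2pt] \sim\frac14\lambda^3\,\Sigma(\lambda^{-4})^2\asymp\lambda^3\log^2(1/\lambda),&\gamma=1/4,\\[2pt] \asymp\lambda^{1/\gamma-1},&\gamma>1/4.\end{cases} \tag{1.7}
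$$

In the middle case we used that $\Sigma(L)\asymp\log L$ and $\Sigma(2L)-\Sigma(L)=O(1)$.

Theorem 1.4 also adds to the periodic theory, because it is uniform in the period. For alternating blocks of $T\ge2$ equal signs it gives

$$
h_c(\lambda)\asymp\min\{(\lambda T)^3,1\}\qquad\text{uniformly in }T\ge2\text{ and }\lambda\le1. \tag{1.8}
$$

Section 6.2 verifies this and treats quasiperiodic and random examples.

We do not determine the sharp constant in Theorem 1.4 when $\Sigma$ grows like a power. That question includes the value of the critical slope for independent charges. We also give no formula for laws that are neither regular nor covered by (1.4).

1.5. *On earlier work.* The periodic analysis of [6] was refined by Caravenna, Giacomin and Zambotti [8], who obtained sharp partition function estimates and scaling limits; see also [10]. These works rely on a Perron–Frobenius matrix whose size is the period. The dependence on $\lambda T$ in the first regime of (1.8) was predicted by Sommer and Daoud [15], and was obtained in [6] in the iterated limit $\lambda\searrow0$, then $T\to\infty$.

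For independent charges, $h_c$ has a positive slope at the origin [5, 7]. Berger and Poisat [2] treat correlated Gaussian charges under an assumption that forces $V(n)$ to grow linearly. We know of no earlier rigorous result on the weak coupling critical curve for aperiodic charges with sublinear variance.

The constant $m^*$ comes from the rare stretch strategy of Bodineau and Giacomin [3], in the form used in [4], where the walk localizes inside each stretch. Berger [1] showed for pinning models that such stretches can dominate under general ergodic disorder. The threshold in (1.7) is in the spirit of Luck's relevance criterion for aperiodic systems [13].

1.6. *Outline of the proofs.* Averaging over the sign of a short excursion $I$ gives a factor close to $1+\lambda^2W(I)^2/2$. A contact at $a$ is therefore rewarded by about $\lambda^2f_a/2$. The asymmetry penalizes long excursions, at a cost of about $\sqrt{\lambda h}$ per contact. Balancing the two gives $h\approx m\lambda^3$ and a correlation length of order $\lambda^{-4}$.

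Two estimates turn this into an upper bound. The first uses the gauge to show that charges on long excursions are absorbed by the asymmetry. The second replaces the Perron–Frobenius eigenvector by an explicit supersolution built from the renewal function. We combine them by Hölder's inequality, in the manner of [5].

Section 2 contains the lower bound and Section 3 the two estimates. Theorem 1.2 is proved in Section 4, Theorems 1.4 and 1.5 in Section 5, and Theorem 1.3 in Section 6.

## 2. Excursions and lower bounds.

2.1. *The renewal setup.* From now on time is counted in pairs. The zeros of the walk form a renewal set $\tau$ with step law $K$. Put $u(n)=\mathbb P(n\in\tau)=\binom{2n}{n}4^{-n}$. We use the classical facts

$$
\sum_nK(n)z^n=1-\sqrt{1-z},\qquad\sum_{n\ge0}u(n)z^n=\frac1{\sqrt{1-z}},\qquad K(n)\asymp n^{-3/2},
$$

$$
\sum_{n>L}K(n)=u(L)\in\Big[\frac1{2\sqrt L},\frac1{\sqrt L}\Big],\qquad\sum_{n\le L}nK(n)=Lu(L),\qquad\sum_{n<L}u(n)=2Lu(L).
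$$

In particular $u$ is decreasing.

Set $\varepsilon=4\lambda h$ and $\varepsilon_c=4\lambda h_c(\lambda)$. For weights $w(I)>0$, let $Z_w(a,a')$ be the sum of $\prod_IK(|I|)w(I)$ over the partitions of $(a,a']$ into intervals. We write $Z$ when

$$
w(I)=\tfrac12\big(1+e^{-2\lambda W(I)-\varepsilon|I|}\big). \tag{2.1}
$$

This is the partition function pinned at both ends, with $\operatorname{sign}(S_j)$ replaced by $\operatorname{sign}(S_j)-1$.

LEMMA 2.1. *Suppose that the averages along $\omega$ of continuous local functions converge to their $\mathbf P$-means. Then $\phi$ exists and*

$$
2\phi=\lim_NN^{-1}\log Z(0,N)=\lim_\ell\ell^{-1}\mathbf E\log Z(0,\ell).
$$

PROOF. Consider the partition function on a block $(a,a+\ell]$ with any even starting height and a free endpoint. Split it according to the first and last zero in the block. A piece $I$ of constant sign has Boltzmann weight at most $2w(I)\le C\ell^{3/2}K(|I|)w(I)$. Summing over the two zeros bounds this partition function by $C\ell^5Z(a,a+\ell)$.

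Now cut $(0,N]$ along a grid of mesh $\ell$. Up to bounded boundary factors, both the pinned and the free partition function lie between $\prod Z(\text{block})$ and $\prod C\ell^5Z(\text{block})$. Take logarithms and average over the $\ell$ positions of the grid. Then let $N\to\infty$ and $\ell\to\infty$. □

The total penalty on excursions longer than $R$ will be measured, for $b\ge0$, by

$$
\kappa_R(b,\varepsilon)=\sum_{n>R}K(n)\Big(1-e^{-bn}\,\frac{1+e^{-\varepsilon n}}2\Big).
$$

The facts above give

$$
\kappa_0=\tfrac12\big(\sqrt{1-e^{-b}}+\sqrt{1-e^{-b-\varepsilon}}\big),\qquad0\le\kappa_0-\kappa_R\le(b+\varepsilon)\sqrt R. \tag{2.2}
$$

2.2. *A change of renewal law.* Bounds of the following type are standard; compare [4] and [10, Chapter 6].

LEMMA 2.2. *Let $|\log w(I)|\le C_0|I|$. Let $\widetilde K$ be a strictly positive probability on $\{1,\dots,n_0\}$ with mean $\mu$, and put*

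$$
\psi_j=\sum_{n\le n_0}\widetilde K(n)\log\frac{K(n)\,w((j,j+n])}{\widetilde K(n)}.
$$

*There is $C=C(C_0,\widetilde K)$ such that $\log Z_w(a,a')\ge\mu^{-1}\sum_{a\le j<a'}\psi_j-C$ for all $a<a'$.*

PROOF. We may assume $a'-a>n_0$. Run the $\widetilde K$-renewal from $a$ until it enters $[a'-n_0,a')$, and finish with one step to $a'$. Jensen's inequality gives

$$
\log Z_w(a,a')\ge\sum_{a\le j<a'-n_0}\widetilde u(j-a)\psi_j-C,
$$

where $\widetilde u$ is the renewal function of $\widetilde K$. The $\psi_j$ are bounded, and $\widetilde u(j)\to1/\mu$ exponentially fast. □

LEMMA 2.3. *For every $L\in\mathbb N$, with $b=2\phi(\lambda,h)$,*

$$
\sum_{n\le L}K(n)\,\mathbf E\log\cosh(\lambda W_n)\le\tfrac12\big(\sqrt b+\sqrt{b+\varepsilon}\big)+(b+\varepsilon)\sqrt L. \tag{2.3}
$$

*In particular, letting $h\searrow h_c(\lambda)$,*

$$
\sum_{n\le L}K(n)\,\mathbf E\log\cosh(\lambda W_n)\le\tfrac12\sqrt{\varepsilon_c}+\varepsilon_c\sqrt L. \tag{2.4}
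$$

PROOF. Let $l_n=\mathbf E\log w((0,n])$ with $w$ as in (2.1), and let $q=\sum_{n\le n_0}K(n)e^{l_n-bn}$. Apply Lemma 2.2 with $\widetilde K(n)=K(n)e^{l_n-bn}/q$. Since $\mathbf E\psi_j=\log q+b\mu$, we get $b\ge b+\mu^{-1}\log q$. As $n_0$ is arbitrary, $\sum_nK(n)e^{l_n-bn}\le1$.

For $n>L$, Jensen's inequality and $\mathbf EW_n=0$ give $e^{l_n}\ge(1+e^{-\varepsilon n})/2$. For $n\le L$, use $w\ge e^{-\varepsilon n-\lambda W_n}\cosh(\lambda W_n)$ to obtain

$$
e^{l_n-bn}\ge1+\mathbf E\log\cosh(\lambda W_n)-(b+\varepsilon)n.
$$

Sum these bounds against $K$ and apply (2.2). □

PROOF OF PROPOSITION 1.1. Suppose $\varepsilon_c/\lambda^4\to s^2<\infty$ along a sequence $\lambda\searrow0$. Dividing (2.4) by $\lambda^2$ gives $\Sigma(L)\le s$ for every $L$. Hence $s\ge\sigma$. □

## 3. Two delocalization estimates.

On the event $N\in\tau$, sums over $I$ run over the excursions in $(0,N]$. Let $\Delta_I=1$ if $I$ is negative and $\Delta_I=0$ otherwise. Put

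$$
U=\sum_I|I|\Delta_I,\qquad X=-2\sum_I\Delta_IW(I),\qquad Y_R=\sum_{|I|\le R}(1-2\Delta_I)W(I).
$$

For a path functional $H$ let

$$
\mathcal F(H)=\limsup_NN^{-1}\log\mathbb E[e^H;N\in\tau].
$$

Then $2\phi=\mathcal F(\lambda X-\varepsilon U)$. The map $\mathcal F$ is monotone, and it is convex by Hölder's inequality.

We shall use the following fact. If a kernel $M(a,a')\ge0$, defined for $a<a'$, satisfies

$$
\sum_{a'}M(a,a')\Psi_{a'}\le\Psi_a\quad\text{for all }a,\qquad\text{with }1\le\Psi\le2, \tag{3.1}
$$

then the sum of $\prod M$ over increasing paths from $0$ to $N$ is at most $2$. Indeed, $M(a,a')\Psi_{a'}/\Psi_a$ is sub-Markovian. With $\Psi\equiv1$ this covers every renewal of total mass at most $1$.

3.1. *Removing the long excursions.*

LEMMA 3.1. *There is an absolute constant $c_0>0$ with the following property. Let $g$ be a gauge, let $L\ge1$ and $0\le R\le L$ be integers, and let $t\in\mathbb R$ satisfy*

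$$
t^2\sqrt L\sum_{n>R}K(n)\,g(n\wedge L)^2\le c_0. \tag{3.2}
$$

*Then $\mathcal F(t(X-Y_R)-U/L)\le0$ almost surely.*

PROOF. Put $v=|t|g(L)$. The terms $n>L$ in (3.2) give $v^2\le2c_0$. Write $X-Y_R=Y'+Y''$, where

$$
Y'=\sum_{R<|I|\le L}(1-2\Delta_I)W(I),\qquad Y''=-\sum_{|I|\le L}W(I)-2\sum_{|I|>L}\Delta_IW(I).
$$

By convexity and the Borel–Cantelli lemma, it suffices to bound $\mathbf E\,\mathbb E[e^{2tY-U/L};N\in\tau]$ uniformly in $N$, for $Y=Y'$ and for $Y=Y''$.

*The term $Y'$.* Drop the contribution to $U$ of excursions of length at most $L$, and average over the signs. An excursion longer than $L$ gives at most $(1+e^{-1})/2$. If $2v\le1$, an excursion with $R<|I|\le L$ gives

$$
\cosh(2tW(I))\le1+4t^2g(|I|)^2\,e^{|W(I)|/g(|I|)}.
$$

Here we used $\cosh(cy)-1\le c^2(\cosh y-1)$ for $|c|\le1$. Expand the product of these bounds and apply (1.2) to each term. The result is bounded by a renewal of total mass at most

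$$
1+4et^2\sum_{R<n\le L}K(n)g(n)^2-\frac{1-e^{-1}}2u(L).
$$

This is at most $1$ when $c_0$ is small.

*The term $Y''$.* Fix the path. Merge consecutive excursions of length at most $L$ into maximal runs. The number of runs is at most one more than the number of longer excursions. Cut each run, and each negative excursion longer than $L$, into as few pieces of length at most $L$ as possible. This gives disjoint intervals $J_1,\dots,J_k$ with

$$
|Y''|\le2\sum_i|W(J_i)|,\qquad k\le1+\sum_I\min\{|I|/L,1\}+2U/L.
$$

If $16v\le1$, then (1.2) and Jensen's inequality give $\mathbf Ee^{2tY''}\le e^{4vk}$. Up to a factor $e^{4v}$, we are left with a renewal of total mass at most

$$
\sum_nK(n)\,e^{4v\min\{n/L,1\}}\,\frac{1+e^{-n/2L}}2\le1+16v\,u(L)-\frac{1-e^{-1/2}}2u(L).
$$

This too is at most $1$ when $c_0$ is small. □

Let $p\in(0,1)$ and $\varepsilon>0$. Suppose that (3.2) holds with $t=\lambda/(1-p)$ and $L=\lceil1/\varepsilon\rceil\ge R$. Convexity with weights $p$ and $1-p$, applied in both directions, yields almost surely

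$$
p^{-1}\mathcal F(p\lambda Y_R-\varepsilon U)\le2\phi\le p\,\mathcal F(p^{-1}\lambda Y_R-\varepsilon U). \tag{3.3}
$$

3.2. *Averaging the short excursions.* An *$\ell$-block* is an interval $[j\ell,(j+1)\ell)$. For $G\subset\mathbb N\cup\{0\}$, let $Y_R^G$ be the part of $Y_R$ due to the excursions $(a,a']$ with $a\in G$. The next lemma is deterministic.

LEMMA 3.2. *Let $A\ge1$, $\delta\in(0,1)$, $\eta=(\delta/5A^2)^4$ and $\kappa=\kappa_R(b,\varepsilon)>0$. Put*

$$
y_a=\mathbf 1_G(a)\sum_{n\le R}K(n)\big[\cosh\big(tW((a,a+n])\big)-1\big].
$$

*Assume that $y_a\le A\kappa$ for all $a$. Assume also that, for some $\ell\in\mathbb N$ with $\ell\kappa^2\le\eta$, the average of $y$ on every $\ell$-block is at most $(1-\delta)\kappa$. Then $\mathcal F(tY_R^G-\varepsilon U)\le b$.*

PROOF. After averaging over the signs, $e^{-bN}\mathbb E[e^{tY_R^G-\varepsilon U};N\in\tau]$ is bounded by the path sum of the kernel

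$$
M(a,a+n)=K(n)\times\begin{cases}\cosh\big(t\mathbf 1_G(a)W((a,a+n])\big),&n\le R,\\ e^{-bn}(1+e^{-\varepsilon n})/2,&n>R.\end{cases}
$$

Set $\rho=\kappa\eta^{-1/4}<1$ and $z=1-\rho^2$. Define

$$
\chi_a=\sum_{n\ge0}u(n)z^ny_{a+n},\qquad\Psi_a=1+\chi_a.
$$

Then $\|\chi\|_\infty\le A\kappa/\rho=A\eta^{1/4}\le1$.

The assumptions give $\sum_{n<k}y_{a+n}\le(1-\delta)\kappa k+2A\kappa\min\{k,\ell\}$. Since $u(n)z^n$ decreases, summation by parts gives

$$
\rho\|\chi\|_\infty\le(1-\delta)\kappa+2A\kappa\rho\sum_{n<\ell}u(n)\le\kappa\,(1-\delta+4A\eta^{1/4}).
$$

The renewal equation reads $\chi_a=y_a+\sum_nK(n)z^n\chi_{a+n}$, and $\sum_nK(n)(1-z^n)=\rho$. Hence

$$
\sum_nK(n)\Psi_{a+n}\le\Psi_a-y_a+\rho\|\chi\|_\infty.
$$

Replacing $K$ by $M$ adds at most $y_a(1+\|\chi\|_\infty)$ for $n\le R$. It removes at least $\kappa$ for $n>R$. Therefore

$$
\sum_nM(a,a+n)\Psi_{a+n}\le\Psi_a+\kappa\big(-\delta+4A\eta^{1/4}+A^2\eta^{1/4}\big)\le\Psi_a,
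$$

which is (3.1). □

## 4. The cubic law: the proof of Theorem 1.2.

Write $\varepsilon=s^2\lambda^4$ with $s>0$. By (1.4), for each $p<1$ the bounds (3.3) hold for every sufficiently large fixed $R$ and all small $\lambda$. Lemma 3.1 with $R=0$ gives $\varepsilon_c=O(\lambda^4)$. In this section, constants may depend on all the fixed parameters, but not on $\lambda$ unless we say so.

4.1. *The critical curve: lower bound.* Let $s<\sigma^*$. Choose $p<1$ and $s_1<\sigma^*$ with $s<p^2s_1$. Then choose $R$ such that (3.3) holds and $s_1<\sigma_R^*$.

The partition function of $p\lambda Y_R-\varepsilon U$ is at least $Z_w(0,N)$, where

$$
w(I)=w_0(|I|)\cosh\big(p\lambda W(I)\mathbf 1_{|I|\le R}\big),\qquad w_0(n)=\begin{cases}e^{-\varepsilon n},&n\le R,\\(1+e^{-\varepsilon n})/2,&n>R.\end{cases}
$$

By (2.2) we can choose $n_0=n_0(\lambda)\ge R$ such that

$$
q=\sum_{n\le n_0}K(n)w_0(n)=1-\tfrac12s\lambda^2+o(\lambda^2).
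$$

Use Lemma 2.2 with $\widetilde K=Kw_0/q$. Uniformly in $a$ and $\omega$, for small $\lambda$,

$$
\psi_a=\tfrac12\lambda^2\big(p^2f_a-s+o(1)\big)\ge\tfrac12p^2\lambda^2(f_a-s_1).
$$

Fix such a $\lambda$. There are then $c,C>0$, depending on $\lambda$, such that

$$
\log Z_w(a,a')\ge c\sum_{a\le j<a'}(f_j-s_1)-C.
$$

A gap of length $d$ can be crossed by one excursion, at a cost of at most $C\log(2+d)$. Concatenating along the maximizer in (1.3), we get for some $C'$

$$
\log Z_w(0,N)\ge C'\,\Gamma_N^R(s_1,c/C')-C'\log(2+N).
$$

Since $s_1<\sigma_R^*$, we have $\limsup_N\Gamma_N^R(s_1,c/C')/N>0$ with positive probability. As $\phi$ is nonrandom, (3.3) gives $\phi>0$. Thus $\liminf\varepsilon_c/\lambda^4\ge(\sigma^*)^2$. In particular $\sigma^*<\infty$.

4.2. *Good and bad blocks.* The next step serves both upper bounds. Let $b=\beta\lambda^4$ with $\beta\ge0$, and suppose that

$$
0<s_2<p^4\big(\sqrt\beta+\sqrt{\beta+s^2}\big). \tag{4.1}
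$$

Take $R$ as required for (3.3). Call an $\ell$-block *bad* if the average of $f$ on it exceeds $s_2$. Let $B$ be the union of the bad blocks and $G$ its complement.

Apply Lemma 3.2 with $t=\lambda/p^2$. Uniformly on $G$ we have $y_a=(1+o(1))\lambda^2f_a/2p^4$. By (2.2),

$$
\kappa\sim\tfrac12\lambda^2\big(\sqrt\beta+\sqrt{\beta+s^2}\big).
$$

So there is $\eta_0>0$ such that the lemma applies whenever $\lambda$ is small and $\ell\le\eta_0\lambda^{-4}$. By (3.3) and convexity,

$$
2\phi\le p^2b+p(1-p)\,\mathcal F\Big(\frac{\lambda Y_R^B}{p(1-p)}-\varepsilon U\Big).
$$

Average over the signs in the last term, using $\cosh y\le e^{y^2/2}$. With $\nu=|\tau\cap B\cap[0,N)|$ this gives

$$
2\phi\le b+\max\{\mathcal F(H),0\},\qquad H=C\lambda^2\nu+\sum_{|I|>R}\log\frac{1+e^{-\varepsilon|I|}}2. \tag{4.2}
$$

4.3. *The critical curve: upper bound.* Let $s>\sigma^*$ and $\beta=0$. Choose $\sigma^*<s_1<s_2<p^4s$, and take $\ell=\lfloor1/\lambda\rfloor$. There is $\theta>0$ such that $\Gamma_N^R(s_1,\theta)=o(N)$ almost surely.

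Suppose that $\tau\cap[0,N)$ meets $k$ bad blocks, so that $\nu\le k\ell$. Use these blocks as the intervals in (1.3), and pick a point of $\tau\cap[0,N)$ in each of them. The gap $d$ before a block is at most the distance between its chosen point and the previous one (or the origin). Hence

$$
2+d\le2\ell\prod(1+|I|/\ell),
$$

where the product runs over the excursions between these two points. It follows that

$$
k\big(\theta(s_2-s_1)\ell-\log(2\ell)\big)\le\Gamma_{N+\ell}^R(s_1,\theta)+\sum_I\log(1+|I|/\ell).
$$

For small $\lambda$ we conclude that

$$
C\lambda^2\nu\le C'\lambda^2\sum_I\log(1+|I|/\ell)+o(N),
$$

where the term $o(N)$ is uniform in the path.

For $0\le c\le1/4$, convexity in $c$ gives

$$
\sum_nK(n)\big[(1+n/\ell)^c-1\big]\le4c\sum_nK(n)\big[(1+n/\ell)^{1/4}-1\big]\le Cc\,\ell^{-1/2}.
$$

So, up to a factor $e^{o(N)}$, the partition function of $H$ is bounded by that of a renewal of total mass at most

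$$
1+C\lambda^2\ell^{-1/2}-\kappa_R(0,\varepsilon).
$$

This is less than $1$ for small $\lambda$. By (4.2), $\phi=0$. This proves the first limit in (1.5).

For uniquely ergodic charges and $s>\Sigma(R)$, the sums $\sum_{a\in J}(f_a-s)$ are bounded above uniformly over intervals $J$. Hence $\Gamma_N^R(s,\theta)=0$ for small $\theta$, and $\sigma^*=\sigma$.

4.4. *The free energy.* Let $r>0$ and $s^2=4r$. The smallest $\beta\ge0$ with $\sqrt\beta+\sqrt{\beta+s^2}\ge\sigma$ is

$$
\beta_0=(m-r)_+^2/m.
$$

Dividing (2.3) by $\lambda^2$ and arguing as for Proposition 1.1 gives $\liminf2\phi/\lambda^4\ge\beta_0$.

Now let $\beta>\beta_0$, and choose $p$ and $s_2>\sigma$ satisfying (4.1). Take $\ell=\lfloor\eta_1\lambda^{-4}\rfloor$, with $\eta_1\le\eta_0$ so small that $C\lambda^2\le u(\ell)/2$ in (4.2).

An excursion longer than $\ell$ leaves the block in which it starts. So, given the past up to the first renewal in a block, the number of renewals in that block is dominated by a geometric variable $\mathcal G$ with success probability $u(\ell)$. Moreover

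$$
\mathbb Ee^{C\lambda^2\mathcal G}\le\frac{u(\ell)}{u(\ell)-C\lambda^2}\le2.
$$

Thus $\mathcal F(H)$ is at most $\ell^{-1}\log2$ times the asymptotic proportion of bad blocks. Taking $\mathbf P$-expectations in (4.2),

$$
2\phi\le\beta\lambda^4+\ell^{-1}\,\mathbf P\big([0,\ell)\text{ is bad}\big).
$$

The probability tends to $0$ by the ergodic theorem, since $s_2>\Sigma(R)$. This proves the second limit in (1.5) for $r>0$. The case $r=0$ follows from $0\le\phi(\lambda,0)-\phi(\lambda,h)\le2\lambda h$. □

## 5. Beyond the cubic law: the proofs of Theorems 1.4 and 1.5.

5.1. *Regular laws.*

PROOF OF THEOREM 1.4: UPPER BOUND. Let $\delta=\min\{1/2,c_0^2/A^2\}$. If $\Theta>\delta$, use $\varepsilon_c\le4$. Otherwise take $L=\lfloor\delta/\Theta\rfloor$. Since $1/L>\Theta$, the definition of $\Theta$ forces $\lambda^4\Sigma(L)^2\le\Theta$.

By (1.6), the left side of (3.2) with $R=0$ and $t=\lambda$ is then at most $A\sqrt{L\Theta}\le c_0$. Lemma 3.1 gives $\varepsilon_c\le1/L\le2\Theta/\delta$. □

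PROOF OF THEOREM 1.4: LOWER BOUND. Let $L$ attain the maximum defining $\Theta$. Choose $\lambda'\le\lambda$ with $\lambda'^2\Sigma(L)=\sqrt\Theta$. Since $L\Theta\le1$, the terms $n>L$ in (1.6) give $\lambda'g(L)\le\sqrt{2A}$.

By (1.2) with $k=1$, there is $M=M(A)$ such that

$$
\mathbf E\big[W_n^2;\,|W_n|>Mg(n)\big]\le g(n)^2/2A.
$$

By (1.6), these tails contribute at most half of $\Sigma(L)$. For $n\le L$, on the event $|W_n|\le Mg(n)$, we have

$$
\log\cosh(\lambda W_n)\ge\log\cosh(\lambda'W_n)\ge c_A\lambda'^2W_n^2.
$$

So (2.4) gives $\frac12c_A\sqrt\Theta\le\frac12\sqrt{\varepsilon_c}+\varepsilon_c/\sqrt\Theta$. This bounds $\varepsilon_c/\Theta$ from below by a constant depending only on $A$. □

5.2. *Linear recurrence.* We first check that the sequence of pairs is linearly recurrent. Take a word of length $2n$ that occurs at an even offset. If all its occurrences have even offset, there is nothing to prove. Otherwise two consecutive occurrences have offsets of opposite parity. Both lie in a word of length at most $2(\Lambda+1)n$, and that word occurs in every stretch of length $2\Lambda(\Lambda+1)n$. Each such occurrence contains a copy of the original word at an even offset.

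From now on $\Lambda$ denotes the constant for the sequence of pairs. The next lemma is a form of the uniform ergodicity of linearly repetitive systems, due to Lagarias and Pleasants [12]. We include the short proof.

LEMMA 5.1. *For each $\delta>0$ there is $M=M(\Lambda,\delta)$ such that the following holds for every $R$. If $F_a\in[0,1]$ is a fixed function of the pairs with indices $a+1,\dots,a+R$, then its averages over any two intervals of length at least $MR$ differ by at most $\delta$.*

PROOF. Let $\overline F_k$ and $\underline F_k$ be the largest and smallest averages over intervals of length at least $k\ge R$. Longer intervals can be split, so it suffices to consider lengths in $[k,2k)$. Let $J$ be such an interval attaining $\underline F_k$. Its average is determined by a word of length at most $3k$.

Put $k'=(3\Lambda+2)k$. Every interval with length in $[k',2k')$ contains a copy of $J$ with at least $k$ sites on each side. Hence

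$$
\overline F_{k'}\le\overline F_k-\frac{k}{2k'}\big(\overline F_k-\underline F_k\big),\qquad\underline F_{k'}\ge\underline F_k.
$$

Iterate this contraction. □

In particular $\omega$ is uniquely ergodic. The next lemma bounds the largest fluctuation by the typical ones.

LEMMA 5.2. *There is $C=C(\Lambda)$ such that $D(L)^2\le CL^{1/4}\sum_{n\le L}n^{-5/4}V(n)$ for all $L$.*

PROOF. Put $\overline W_r(a)=r^{-1}\sum_{0\le i<r}W_{a+i}$, and let $r\le n<2r$. The word $x_{a+1}\dots x_{a+r+n}$ occurs in every stretch of length $2\Lambda n$. Therefore

$$
\sum_{0\le i<r}(W_{a+i+n}-W_{a+i})^2\le2\Lambda n\,V(n).
$$

By the Cauchy–Schwarz inequality,

$$
|\overline W_r(a+n)-\overline W_r(a)|\le2\sqrt{\Lambda V(n)}.
$$

Taking $n=r$ gives $|\overline W_{2r}(a)-\overline W_r(a)|\le\sqrt{\Lambda V(r)}$.

Now compare $W_a$ and $W_{a+n}$ with their averages, telescoping over dyadic $r$. Since $\sqrt V$ is subadditive, the binary expansion of $n$ gives $\sqrt{V(n)}\le\sum_{2^j\le n}\sqrt{V(2^j)}$. We obtain

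$$
D(L)\le4\sqrt\Lambda\sum_{2^j\le L}\sqrt{V(2^j)}.
$$

Averaging $V(r)\le2V(n)+2V(r-n)$ over $1\le n\le r$ gives $rV(r)\le4\sum_{n\le r}V(n)$. A second use of Cauchy–Schwarz yields

$$
D(L)^2\le C\sum_{2^j\le L}(L2^{-j})^{1/4}\,2^{-j}\sum_{n\le2^j}V(n).
$$

Exchanging the sums proves the lemma. □

PROOF OF THEOREM 1.5. Insert Lemma 5.2 in $\sum_nK(n)D(n\wedge L)^2$ and exchange the sums. The result is at most $A\Sigma(L)$ for some $A\ge1$. Together with $V\le D^2$ this proves (i). Part (ii) follows from Proposition 1.1 if $m=\infty$, and from (i) and Theorem 1.2 if $m<\infty$.

For (iii), note that $\Theta\to0$ as $\lambda\searrow0$. The definition of $\Theta$ gives $\lambda^2\Sigma(1/2\Theta)\le\sqrt\Theta\le\lambda^2\Sigma(1/\Theta)$. By slow variation,

$$
\lambda^2\Sigma(c/\Theta)\sim\sqrt\Theta\qquad\text{for every fixed }c>0. \tag{5.1}
$$

By Lemma 5.2, for every $c\in(0,1)$,

$$
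L^{-1/2}D(L)^2\le C\big[c^{1/4}\Sigma(L)+\Sigma(L)-\Sigma(cL)\big].
$$

Hence $D(L)^2=o(\sqrt L\,\Sigma(L))$, and so

$$
\lambda D(\lceil c/\Theta\rceil)\to0\qquad\text{for every fixed }c>0. \tag{5.2}
$$

*Lower bound.* Apply (2.4) with $L=\lfloor c/\Theta\rfloor$. By (5.1) and (5.2), its left side is $(\frac12+o(1))\sqrt\Theta$. Thus $y=\varepsilon_c/\Theta$ satisfies $\frac12\sqrt y+y\sqrt c\ge\frac12-o(1)$. Letting $c\searrow0$ gives $\liminf y\ge1$.

*Upper bound.* Let $\varepsilon=s^2\Theta$ with $s>1$. Choose $p,\delta\in(0,1)$ with $1+\delta<(1-\delta)^2p^2s$. Let $M=M(\Lambda,\delta/A)$ be as in Lemma 5.1. For a small constant $c>0$, set

$$
\ell=\lfloor c/\Theta\rfloor,\qquad R=\lfloor\ell/M\rfloor,\qquad L=\lceil1/\varepsilon\rceil.
$$

With $g=D$ and $t=\lambda/(1-p)$, the left side of (3.2) is at most $t^2D(L)^2\sqrt{L/R}$. This tends to $0$ by (5.2), so (3.3) holds.

We now check the hypotheses of Lemma 3.2 with $t=\lambda/p$, $b=0$ and $G=\mathbb N\cup\{0\}$.

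- By (5.2), $y_a=(1+o(1))\lambda^2f_a/2p^2$ uniformly in $a$.
- By (i), $f_a\le A\Sigma(R)$. By Lemma 5.1, the average of $f$ on each $\ell$-block is at most $(1+\delta)\Sigma(R)$.
- By (2.2), if $2s\sqrt c<\delta$ and $\lambda$ is small, then $(1-\delta)s\sqrt\Theta\le2\kappa\le s\sqrt\Theta$.

In view of (5.1), we get $y_a\le A\kappa$, and the block averages of $y$ are at most $(1-\delta)\kappa$. Finally $\ell\kappa^2\le cs^2/4\le\eta$ when $c$ is small. Lemma 3.2 and (3.3) give $\phi=0$, so $\limsup\varepsilon_c/\Theta\le1$. □

## 6. Optimality and examples.

6.1. *The proof of Theorem 1.3.* We insert, very rarely, long stretches that carry a large energy. We construct the partial sums of $x$ as a sum of periodic functions on $\mathbb Z$.

For a periodic function $P$, let $\|P\|_*$ be the value of $\sqrt\sigma$ for its sequence of increments. This is a seminorm, bounded by twice the quadratic mean of $P$. For a finite set $\mathcal J$ of integers $j\ge2$, put

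$$
v(a)=\sum_{j\in\mathcal J}g(2^j)\sin(2\pi a2^{-j}). \tag{6.1}
$$

Orthogonality gives

$$
\|v\|_*^2=\sum_{j\in\mathcal J}g(2^j)^2\operatorname{Re}\sqrt{1-e^{2\pi i2^{-j}}}\ge c\sum_{j\in\mathcal J}g(2^j)^22^{-j/2}.
$$

The full series on the right diverges, while $\sum_jg(2^j)2^{-j}<\infty$. So $v$ can have an arbitrarily large seminorm and an arbitrarily small Lipschitz constant, with $\min\mathcal J$ as large as we wish.

For $i\ge1$ let $\mathcal A_i$ be the residue class of $2^{i-1}$ modulo $2^i$. These classes are disjoint. If $v$ is $2^{-i}$-Lipschitz, define

$$
[v]_i(a)=2\lfloor v(a^-)/2\rfloor,\qquad a^-=\max\big(\mathcal A_i\cap(-\infty,a]\big).
$$

Then $|[v]_i-v|\le3$. The increments of $[v]_i$ lie in $\{0,\pm2\}$ and vanish outside $\mathcal A_i$.

*The induction.* Start with $Q_0=0$ and $i_1=1$. Suppose that $i_k$ and a periodic function $Q_{k-1}$ with $\|Q_{k-1}\|_*\le1-2^{1-k}$ are given.

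Choose $v_k$ of the form (6.1), with $\mathcal J_k$ beyond all earlier sets, such that $v_k$ is $2^{-i_k}$-Lipschitz and $\|v_k\|_*\ge k+7$. Then $\|Q_{k-1}+[v_k]_{i_k}\|_*\ge k$. By Proposition 1.1, there is $\lambda_k\le1/k$ such that the increments of this periodic function give a localized model at

$$
(\lambda,h)=(\lambda_k,\ k^4\lambda_k^3/5). \tag{6.2}
$$

Its partition function therefore grows exponentially.

Choose an integer $M_k\ge2$ with $2(\|v_k\|_\infty+2)M_k^{-1/2}\le2^{-k}$. Let $N_k$ be a large common multiple of $2^{i_k}$ and of all the periods involved, and put $T_k=M_kN_k$. Let $v_k^\circ$ equal $v_k$ on $[0,N_k]+T_k\mathbb Z$ and vanish elsewhere. It is still $2^{-i_k}$-Lipschitz. Set

$$
Q_k=Q_{k-1}+[v_k^\circ]_{i_k}.
$$

The choice of $M_k$ gives $\|Q_k\|_*\le1-2^{-k}$.

On $(0,N_k]$, the increments of $Q_k$ and of $Q_{k-1}+[v_k]_{i_k}$ differ in at most one site. So for $Q_k$, at the point (6.2),

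$$
Z(0,T_k)\ge\tfrac12K(T_k-N_k)\,Z(0,N_k)>1
$$

once $N_k$ is large. By periodicity and supermultiplicativity, $Q_k$ is localized at (6.2).

Changing the charges on a set of density $\delta$ changes $\phi$ by $O(\lambda\delta)$. We may therefore choose $i_{k+1}>i_k$ so large that localization at (6.2) survives every change of the pairs with indices in $2^{i_{k+1}-1}\mathbb Z$. This completes the induction.

*The limit sequence.* For $a\ge1$ let $x_a$ be the eventual value of $Q_k(a)-Q_k(a-1)$. Encode the values $2,0,-2$ by the pairs $++$, $+-$, $--$.

For each $k$, the sequence $x$ agrees with a centered periodic sequence outside $2^{i_{k+1}-1}\mathbb Z$. Hence $\omega$ is centered and uniquely ergodic, and Fatou's lemma gives $\sigma\le1$. By construction $h_c(\lambda_k)\ge k^4\lambda_k^3/5$ for all $k$.

An interval of length $n$ meets at most $2+\log_2n$ of the classes $\mathcal A_i$. Therefore

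$$
D(n)\le C\sum_jg(2^j)\min\{1,n2^{-j}\}+6(2+\log_2n)\le C'g(n),
$$

where the last step uses the two monotonicity assumptions on $g$. □

6.2. *Examples.*

*Diblocks.* For alternating blocks of length $T\ge2$ we have $D(n)\le2\min\{n,T\}$. Also $V(n)\ge cn^2$ for $n\le\max\{1,T/4\}$, since a positive proportion of such intervals lie inside one block. Both sides of (1.6) are thus of order $\min\{L,T\}^{3/2}$, uniformly in $T$. Then $\Theta\asymp\min\{\lambda^4T^3,\lambda\}$, and Theorem 1.4 gives (1.8).

*Substitutions.* Let $w$ be a $\pm1$ word of length $q$ that starts with $+$ and has sum $p$, where $2\le p<q$. Consider the fixed point of $+\mapsto w$, $-\mapsto-w$. Its blocks of level $k$ have length $q^k$ and charge $\pm p^k$. Every interval is a union of at most $2q$ blocks of each level, so $D(n)\asymp n^\gamma$ with $\gamma=\log p/\log q$. All three cases of (1.7) occur. The marginal one arises for $q=16$, $p=2$.

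*Rotations.* Let $\omega_j=1$ if the fractional part of $j\alpha$ is below $1/2$, and $\omega_j=-1$ otherwise. For irrational $\alpha$ this sequence is uniquely ergodic. Suppose that $\operatorname{dist}(q\alpha,\mathbb Z)\ge cq^{-\nu}$ for all $q\in\mathbb N$. Then $D(n)=O(n^{1-1/\nu+\delta})$ for every $\delta>0$ [11, Chapter 2, Theorem 3.2]. So (1.1) holds whenever $\nu<4/3$, and in particular for almost every $\alpha$.

*Random charges with reduced fluctuations.* Let $\omega_j=\sum_{k\ge0}c_k\zeta_{j-k}$, where the $\zeta_j$ are independent fair signs and $\sum_kc_kz^k=\frac12(1-z)^d$ with $0<d<1/2$. The covariances of $\omega$ sum to zero. At lags $k\ge1$ they equal $-\rho_k$, with $\rho_k\asymp k^{-1-2d}$. Hence

$$
\operatorname{Var}\Big(\sum_jt_j\omega_j\Big)=\sum_{k\ge1}\rho_k\sum_j(t_{j+k}-t_j)^2.
$$

It follows that $V$ is nondecreasing and $V(n)\asymp n^{1-2d}$. It also follows that, for disjoint intervals,

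$$
\operatorname{Var}\Big(\sum_it_iW(I_i)\Big)\le2\sum_it_i^2\,V(|I_i|).
$$

Take $g=2\sqrt V$. Hoeffding's bound and a sum over the $2^k$ choices of signs bound the left side of (1.2) by $2^ke^{k/4}\le e^k$. The law is therefore regular. Theorem 1.4 gives $h_c\asymp\lambda^{(1+2d)/(1-2d)}$ for $d<1/4$, and $h_c\asymp\lambda^3\log^2(1/\lambda)$ for $d=1/4$.

For $d>1/4$ Theorem 1.2 applies, and we claim that $m^*=m$. Since $\sum_k|c_k|<\infty$, the bounded differences inequality [14] gives, for every finite set $B$,

$$
\mathbf E\exp\Big(\theta\sum_{a\in B}(f_a-\Sigma(R))\Big)\le e^{C_R\theta^2|B|}.
$$

Let $s>\Sigma(R)$ and take $\theta$ small. Bounding the maximum in (1.3) by a sum, we get for some $c>0$ and all large $q$

$$
\mathbf Ee^{q\Gamma_N^R(s,\theta/q)}\le\sum_{k\ge0}\Big(\sum_{j\ge0}(2+j)^{-q}\sum_{n\ge1}e^{-cn}\Big)^k\le2.
$$

Thus $\sigma_R^*=\Sigma(R)$, and (1.1) holds.

*A law with $m^*>m$.* Concatenate independent words $(++--)^k(+-)^M$, where $M$ is fixed and $k\ge1$ has probability proportional to $k^{-3}$. Take the stationary version. The partial sums are bounded, so Theorem 1.2 applies, and $m\to0$ as $M\to\infty$.

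Stretches $(++--)^n$ occur with frequency at least $cn^{-2}$, for some $c=c(M)>0$. By concavity of the logarithm, the mean logarithmic gap between them is $O(\log n)$. Using them in (1.3) with $n$ large shows that $\sigma^*$ is at least the value of $\sigma$ for the periodic sequence $++--\cdots$. That value is $4\sum_{n\text{ odd}}K(n)=2\sqrt2$. Hence $m^*\ge2$ for every $M$, while $m$ can be arbitrarily small.
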